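\documentclass[aps,prl,twocolumn,floatfix,reprint]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,bm}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Exact FFLO superfluids and Majorana order as steady states of a shaken fermionic optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) superfluids and Majorana fermions (MFs) have been predicted in a shaken optical lattice, but only as mean-field ground states of an effective Hamiltonian, to which a driven gas need not relax. Here we show that the same interacting $s$-$p$ Hamiltonian has exact FFLO eigenstates in one, two and three dimensions when the shaking frequency is tuned to a single resonance. The two bands may have different widths, and the on-site interaction may have any strength, including zero. We prove that on-site decay from the $p$- to the $s$-orbital drives every initial state of a finite lattice with an even atom number into this eigenstate, and that no pure steady state exists off resonance. The pair condensate is calculated exactly and stays finite in the thermodynamic limit. When the one- and two-photon couplings are equally strong, the one-dimensional state also has exact Majorana string order, so that both orders occur in one number-conserving state.
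\end{abstract}

\maketitle

Shaking an optical lattice near its band gap couples the $s$- and $p$-bands coherently, in a way that is controlled by the frequency and amplitude of the drive \cite{Parker,Zhou}. Since these bands curve in opposite directions, an attraction between them favors pairs with momentum $\pi$ \cite{Zhang10}. Zheng, Qu, Zou and Zhang \cite{Zheng14} predicted on this basis that a shaken Fermi gas is a Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) superfluid \cite{FF,LO} in one parameter region, and a topological superfluid with Majorana fermions (MFs) in another. Their analysis is a mean-field theory, as are related proposals for finite-momentum and topological pairing \cite{Qu13,Zheng16,Liu15}. It also places the gas in the ground state of an effective Hamiltonian, although driven interacting systems generically heat up \cite{Rigol}. Beyond mean field, pair order has recently been proved for the half-filled attractive Hubbard model at strong coupling \cite{Neel}, which corresponds to equal tunnelings and no interband coupling.

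A superfluid can also be made a dark state of a dissipative evolution \cite{Diehl08,Kraus}. Number-conserving schemes exist for $d$-wave pairs \cite{Diehl10}, topological wires \cite{Diehl11,Iemini} and moir\'e bilayers \cite{Huang}. They use multi-site jump operators built from the target pair wave function, and in the recent two-dimensional proposal \cite{Huang} the uniqueness of the steady state is supported by numerics on small lattices. Another scheme \cite{ZhangXZ} uses an on-site jump that coherently changes the particle number. The work closest to ours is that of Nakagawa, Tsuji, Kawakami and Ueda \cite{Nakagawa}. They showed that Pauli blocking \cite{Sandner} makes Yang's $\eta$-pairing states \cite{Yang89} of the Hubbard model dark to on-site spontaneous emission. Their model has equal tunnelings and conserves the $\eta$-spin. It therefore has many steady states, and the pair correlations reached from an uncorrelated state vanish as the inverse volume.

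In this paper, we find exact FFLO eigenstates of the full interacting Hamiltonian of Ref.~\cite{Zheng14}. Each pair is a superposition of an on-site $s$-$p$ pair and an odd-parity $s$-$s$ pair. The second component is generated by the mismatch of the two bands, and it removes the conservation law of Ref.~\cite{Nakagawa}. We prove that with on-site $p\to s$ decay this state attracts all initial states of the same atom number, and that it has off-diagonal long-range order (ODLRO) \cite{Yang62}. The bath carries no information about the pair wave function, and no attraction is needed. For equal one- and two-photon couplings, the same state has the string order of Kitaev's chain \cite{Kitaev}. The convergence is proved for every finite lattice, but we do not bound its rate as a function of the size.

\textbf{Model Hamiltonian and interband decay:} We consider $N$ spinless fermions on a periodic lattice of dimension $d=1,2,3$, with $V$ sites and even side lengths of at least four. We set $\hbar$ and the lattice spacing to one. The effective Hamiltonian of Ref.~\cite{Zheng14} is
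\begin{equation}
H=\sum_{\bm k}c^\dagger(\bm k)
\begin{pmatrix}\epsilon_s+h&w\\ w&\epsilon_p-h\end{pmatrix}
c(\bm k)-U\sum_j n_{js}n_{jp},
\label{H}
\end{equation}
where $c=(c_s,c_p)^T$ and
\begin{align}
\epsilon_s&=-t_s\cos k_x-t_\perp(\cos k_y+\cos k_z),\notag\\
\epsilon_p&=+t_p\cos k_x-t_\perp(\cos k_y+\cos k_z),\notag\\
w&=\Omega+\alpha\sin k_x .
\end{align}
Absent directions are omitted when $d<3$. Here $\Omega$ and $\alpha$ are the one- and two-photon couplings, and the detuning $h$ is set by the shaking frequency. We assume throughout that $w\neq0$ at all allowed momenta. This requires $\Omega\ne0$, however small, and otherwise excludes finitely many values of $\alpha/\Omega$.

An atom in a $p$-orbital can fall to the $s$-orbital of the same site, for example by emitting a phonon into a surrounding condensate \cite{Griessner}. We describe this by
\begin{equation}
\dot\rho=-\ii[H,\rho]+\gamma\sum_j\Big(\ell_j\rho\,\ell_j^\dagger-\tfrac12\{\ell_j^\dagger\ell_j,\rho\}\Big),
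\label{master}
\end{equation}
with $\ell_j=c_{js}^\dagger c_{jp}$. The phase that $\ell_j$ acquires in the rotating frame cancels in this equation. The decay is blocked when the $s$-orbital is occupied, so the bath acts only on lone $p$ atoms. Their number is
\begin{equation}
P=\sum_j\ell_j^\dagger\ell_j=\sum_jn_{jp}(1-n_{js}).
\end{equation}
The same operator appears in the Hamiltonian,
\begin{equation}
H=T+UP+\delta N_p+hN,\qquad \delta=-(2h+U),
\label{split}
\end{equation}
where $T$ is the one-body part at $h=0$ and $N_p$ counts all $p$ atoms. At $\delta=0$, a doubly occupied site is resonant with two $s$ atoms on different sites.

\textbf{Exact FFLO eigenstates:} Let $\bm Q=(\pi,\dots,\pi)$ and define the pair operator
\begin{align}
\eta^\dagger&=\sum_{\bm k}c_s^\dagger(\bm k)\Big[c_p^\dagger(\bm Q-\bm k)+\tfrac12 g(k_x)\,c_s^\dagger(\bm Q-\bm k)\Big],\notag\\
g(k_x)&=\frac{(t_s+t_p)\cos k_x}{\Omega+\alpha\sin k_x}.
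\label{eta}
\end{align}

\textit{Theorem 1.} Let $h=-U/2$. For $N=0,2,\dots,2V$, the state
\begin{equation}
|\Psi_N\rangle\propto(\eta^\dagger)^{N/2}|0\rangle
\end{equation}
is nonzero and satisfies $H|\Psi_N\rangle=hN|\Psi_N\rangle$ and $\ell_j|\Psi_N\rangle=0$ for all $j$.

All proofs are given in Methods. The mechanism is easiest to see for $\alpha=0$. With $\lambda=(t_s+t_p)/\Omega$, the pair operator is then
\begin{equation}
\eta^\dagger=\sum_je^{\ii\bm Q\cdot\bm j}\Big(c_{js}^\dagger c_{jp}^\dagger-\frac\lambda2\,c_{js}^\dagger c_{j+\hat x,s}^\dagger\Big).
\end{equation}
A lone $p$ atom next to an $s$ atom can be produced in three ways. The $p$ atom can leave an on-site pair, the $s$ atom can leave an on-site pair, or the shaking can excite one atom of an $s$-$s$ pair. The amplitudes are proportional to $t_p$, $t_s$ and $-\lambda\Omega$, and they cancel. Lone $p$ atoms thus never appear, and neither $UP$ nor the bath affects the state.

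As in other deformations of $\eta$ pairing \cite{Mark,Moudgalya}, the eigenstates form a tower although $\eta^\dagger$ is not a symmetry of the interacting Hamiltonian. The pair momentum along the shaking direction is the value $\pi$ found in Ref.~\cite{Zheng14}. The transverse components are $\pi$ here, whereas they vanish in the mean-field ground state.

\textbf{Uniqueness of the steady state:} The bath alone leaves $3^V$ configurations dark. The shaking and tunneling select one superposition of them for each even $N$.

\textit{Theorem 2.} Let $\gamma>0$, let $U$ be any real number, and let $N$ be even with $0<N<2V$. Assume that (i) $t_s+t_p\neq0$, (ii) $\alpha\ne0$ or $t_p\ne t_s$, and (iii) $t_\perp\neq0$ if $d>1$.

(a) If $h=-U/2$, there are constants $C,\kappa>0$ such that every $N$-atom solution of Eq.~(\ref{master}) obeys
\begin{equation}
1-\langle\Psi_N|\rho(t)|\Psi_N\rangle\le Ce^{-\kappa t}.
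\end{equation}
The left side never increases with time.

(b) If $h\neq-U/2$, there is no pure $N$-atom steady state.

The constants depend on the parameters and the lattice size, but not on the initial state. An optical lattice with $t_p>t_s>0$ always satisfies (i) and (ii).

None of the three conditions can be dropped from part (a). If $t_s+t_p=0$, the bands are identical, $g$ vanishes, and the $\eta$-spin is conserved as in Ref.~\cite{Nakagawa}. If $\alpha=0$ and $t_p=t_s$, on-site pairs of momentum $(0,\pi,\pi)$ form a second dark state. If $t_\perp=0$, the atom number in each tube is conserved.

The theorem includes $U=h=0$. Resonant shaking and Pauli-blocked decay therefore pair a gas of noninteracting fermions. This matters for spinless atoms, for which a strong on-site attraction has to be specially engineered \cite{Zheng14}.

\textbf{Long-range order in 1D, 2D and 3D lattices:} Let $D_j=c_{jp}c_{js}$, and define the pair amplitude at momentum $\bm Q'$ by $\Delta_{\bm Q'}=V^{-1}\sum_je^{-\ii\bm Q'\cdot\bm j}D_j$. For a filling $0<n<2$, let $z>0$ be the unique solution of
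\begin{align}
n&=1-(1-z^2)\,n_0,\notag\\
n_0&=\int_{-\pi}^{\pi}\frac{dk_x}{2\pi}\,\frac{1+z^2}{(1+z^2)^2+z^2g(k_x)^2}.
\label{n0}
\end{align}

\textit{Theorem 3.} In the state $\Psi_N$, the correlation $e^{\ii\bm Q\cdot(\bm i-\bm j)}\langle D_i^\dagger D_j\rangle$ is nonnegative for all sites $i,j$. Let all side lengths tend to infinity with $N/V\to n$. Then the densities of empty and doubly occupied sites tend to $n_0$ and $z^2n_0$, and
\begin{equation}
\langle\Delta_{\bm Q}^\dagger\Delta_{\bm Q}\rangle\to z^2n_0^2>0,\qquad
\max_{\bm Q'\neq\bm Q}\langle\Delta_{\bm Q'}^\dagger\Delta_{\bm Q'}\rangle\to0 .
\label{odlro}
\end{equation}

The pairs thus condense at the single momentum $\bm Q$, at every filling and even in 1D. The condensate equals the density of doubly occupied sites times the density of empty sites. At $n=1$ we have $z=1$, and the integral gives
\begin{equation}
\lim\,\langle\Delta_{\bm Q}^\dagger\Delta_{\bm Q}\rangle=
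\begin{cases}(4+\lambda^2)^{-1},&\alpha=0,\\[2pt](2+|\lambda|)^{-2},&|\alpha|=|\Omega|.\end{cases}
\end{equation}
For $t_p=3t_s$, $\Omega=2t_s$ and $\alpha=0$ this is $1/8$, half the value in Yang's state. By Theorem 2, the same value is reached from any initial state, including the one at infinite temperature, if the long-time limit is taken first.

\textbf{Topological order and MFs in 1D lattices:} In a number-conserving chain, the topological phase is identified by a string correlation \cite{Bahri},
\begin{equation}
S_{ij}=\Big\langle c_{is}^\dagger\prod_{i<l<j}(-1)^{n_{ls}+n_{lp}}\,c_{js}\Big\rangle .
\end{equation}
It measures the correlation between the Majorana operators at the two ends of a segment, weighted by the fermion parity inside it.

\textit{Theorem 4.} Consider a ring of $L\equiv2\pmod4$ sites with $|\alpha|=|\Omega|$. In the state $\Psi_N$, the modulus $|S_{ij}|$ is the same for all $i<j$. As $L\to\infty$ with $N/L\to n$,
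\begin{equation}
|S_{ij}|\to|\lambda|\,z\,n_0^2,\qquad n_0=\frac1{1+|\lambda|z+z^2}.
\label{string}
\end{equation}

The condition on $L$ keeps the zero of $w$ off the momentum grid, so Theorems 1--3 apply. The steady state then has both FFLO order and Majorana string order. At $n=1$ and $|\lambda|=2$, they equal $1/16$ and $1/8$. The wave function is a two-orbital version of the product states known from frustration-free Kitaev chains and engineered dissipative wires \cite{Katsura,Iemini}. Here it is produced by on-site interaction and on-site decay.

For general couplings, $\Psi_N$ is the $N$-atom component of the BCS wave function $e^{z\eta^\dagger}|0\rangle$. In 1D, the latter is the ground state of an auxiliary gapped Hamiltonian of class BDI \cite{Fidkowski}. For $\lambda\ne0$ its winding number is
\begin{equation}
|\nu|=0,\ 1,\ 2\quad\text{for}\quad|\alpha|<|\Omega|,\ \ |\alpha|=|\Omega|,\ \ |\alpha|>|\Omega|,
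\label{nu}
\end{equation}
respectively. Theorem 4 concerns the odd value, which lies on the boundary between the other two.

{\LARGE \textbf{Discussion}}

Theorem 1 holds for the closed system, so $\Psi_N$ does not heat under Eq.~(\ref{H}) even without a bath. For $\alpha=0$, Theorems 1 and 2 also hold in a rectangular box with open boundaries. The results have the following limits.

a) We do not bound $\kappa$ from below as $V$ grows. Uniqueness has also been proved for a dissipatively prepared band insulator \cite{Pokart}. In such models excitations can multiply, and a metastable state with an exponentially long lifetime has been predicted \cite{Lyub24,Lyub26}. We have not excluded this behavior here.

b) Equation~(\ref{H}) is a two-band, rotating-wave, tight-binding model, and Eq.~(\ref{master}) neglects off-site decay and intraband scattering by the bath. At fixed size, Theorem 2(a) makes zero a simple eigenvalue of the generator in the $N$-atom sector. The steady state therefore varies continuously under small number-conserving corrections, including a detuning. We have no such statement uniform in $V$.

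c) The state $\Psi_N$ is not claimed to be a ground state, so our results neither confirm nor refute the equilibrium phase diagram of Ref.~\cite{Zheng14}. The Majorana order is a bulk property of a ring. Open ends spoil the exact solution when $\alpha\neq0$, and we do not obtain edge modes of $H$ itself.

{\LARGE \textbf{Methods}}

\textbf{Shifted frame.} We measure momenta from $\bm Q/2$ by setting $\bm q=\bm k-\bm Q/2$, $s_j^\dagger=e^{\ii\bm Q\cdot\bm j/2}c_{js}^\dagger$ and $p_j^\dagger=e^{\ii\bm Q\cdot\bm j/2}c_{jp}^\dagger$. Then $\ell_j=s_j^\dagger p_j$. The allowed momenta are symmetric under $\bm q\to-\bm q$ because the side lengths are even. The one-body matrix of $T$ is $\left(\begin{smallmatrix}A&W\\W&B\end{smallmatrix}\right)$, with
\begin{align}
A&=+t_s\sin q_x+t_\perp(\sin q_y+\sin q_z),\notag\\
B&=-t_p\sin q_x+t_\perp(\sin q_y+\sin q_z),\notag\\
W&=\Omega+\alpha\cos q_x,\qquad g=(B-A)/W .
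\end{align}
We identify a function $f(\bm q)$ with the matrix $f_{ij}=V^{-1}\sum_{\bm q}f(\bm q)e^{\ii\bm q\cdot(\bm i-\bm j)}$. These matrices commute. The matrix $W$ is symmetric and invertible with $W_{jj}=\Omega$, while $A$, $B$ and $g$ are antisymmetric. The same properties hold in an open box when $\alpha=0$, with $\sin q_a$ replaced by the corresponding open-chain hopping matrix.

Define
\begin{equation}
\eta_0^\dagger=\sum_js_j^\dagger p_j^\dagger,\qquad R=\exp\Big(-\tfrac12\sum_{ij}g_{ij}s_i^\dagger p_j\Big),
\end{equation}
and write $\tilde O=R^{-1}OR$. The operator $R$ is invertible but not unitary. It fixes the vacuum and commutes with $s_j^\dagger$ and $p_j$, hence with $\ell_j$. Moreover,
\begin{equation}
\tilde p_j^\dagger=p_j^\dagger-\tfrac12\sum_ig_{ji}s_i^\dagger,\qquad
\tilde s_j=s_j-\tfrac12\sum_ig_{ji}p_i .
\label{tilde}
\end{equation}
Equation~(\ref{eta}) reads $\eta^\dagger=\eta_0^\dagger+\frac12\sum_{ij}g_{ij}s_i^\dagger s_j^\dagger=R\eta_0^\dagger R^{-1}$. Therefore $\Psi_N\propto R(\eta_0^\dagger)^{N/2}|0\rangle$.

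For an arbitrary matrix $M$ and symmetric matrices $Y,Z$, set
\begin{gather}
Y^-=\sum_{ij}Y_{ij}s_i^\dagger p_j,\qquad Z^+=\sum_{ij}Z_{ij}p_i^\dagger s_j,\notag\\
M^0=\sum_{ij}M_{ij}(s_i^\dagger s_j-p_j^\dagger p_i).
\end{gather}
These operators commute with $\eta_0^\dagger$ and annihilate the vacuum. They span the symplectic Lie algebra $\mathfrak{sp}=\mathfrak{sp}(2V,\mathbb C)$, with
\begin{gather}
[Y^-,Z^+]=(YZ)^0,\qquad[M^0,M'^0]=[M,M']^0,\notag\\
[M^0,Y^-]=(MY+YM^T)^-,\notag\\
[M^0,Z^+]=-(M^TZ+ZM)^+ .
\label{brackets}
\end{gather}
The superscript is the change of $N_p$, which we call the degree. With the matrix units $E_{ij}$ we have $\ell_j=E_{jj}^-$.

\textbf{Proof of Theorem 1.} The one-body matrix of $R$ is $\left(\begin{smallmatrix}1&-g/2\\0&1\end{smallmatrix}\right)$. Multiplying out and using $Wg=B-A$ gives
\begin{equation}
\tilde T=W^++F^0+\big(W+\tfrac14Wg^2\big)^-,\quad F=\tfrac12(A+B).
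\label{Ttilde}
\end{equation}
Thus $\tilde T$ and $\ell_j$ belong to $\mathfrak{sp}$. They annihilate $(\eta_0^\dagger)^{N/2}|0\rangle$, which is nonzero for $N\le2V$. Hence $T\Psi_N=\ell_j\Psi_N=P\Psi_N=0$, and Eq.~(\ref{split}) gives the result.

\textbf{Algebra generated by the dynamics.} Between quantum jumps the system evolves, up to the constant $hN$, with
\begin{equation}
K=T+\delta N_p+uP,\qquad u=U-\ii\gamma/2\ne0 .
\end{equation}
Let $\mathcal A$ consist of all polynomials in $K$ and the $\ell_j$, and let $\tilde{\mathcal A}=R^{-1}\mathcal AR$. We use repeatedly that if an algebra contains a diagonalizable operator $X$, then it contains the components of each of its elements in the eigenspaces of $[X,\,\cdot\,]$.

\textit{Lemma 1.} Under conditions (ii) and (iii), $\mathfrak{sp}\subset\tilde{\mathcal A}$ for every $\delta$.

\textit{Proof.} We have $[\ell_j,P]=[\ell_j,N_p]=\ell_j$. The commutator $[\ell_j,K]$ is therefore a one-body operator, and $\tilde{\mathcal A}$ contains
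\begin{equation}
X_j=[\ell_j,\tilde T]=(E_{jj}W)^0-(FE_{jj}+E_{jj}F^T)^- .
\end{equation}
Let $\mathfrak l$ be the set of matrices $M$ such that $M^0+Y^-\in\tilde{\mathcal A}$ for some symmetric $Y$. It is a Lie algebra and contains every $E_{jj}W$.

The matrix $W$ is block diagonal. Its blocks are single sites if $\alpha=0$, and lines along $x$ if $\alpha\ne0$. We claim that $\mathfrak l$ contains all block-diagonal matrices. Since $W$ is invertible, it suffices to show that $E_{ij}W\in\mathfrak l$ whenever $i,j$ lie in one block. For neighbors in a block, $W_{ij}\neq0$ and
\begin{align}
[E_{ii}W,E_{jj}W]&=W_{ij}(E_{ij}-E_{ji})W,\notag\\
[E_{ii}W,(E_{ij}-E_{ji})W]&=\Omega(E_{ij}+E_{ji})W\notag\\
&\quad-2W_{ij}E_{ii}W .
\end{align}
As $\Omega\neq0$, both $E_{ij}W$ and $E_{ji}W$ lie in $\mathfrak l$. Now let $l$ be at distance at least two from $i$ in the same block, and let $j$ be a neighbor of $l$ closer to $i$. Then $W_{li}=0$ and $[E_{ij}W,E_{ll}W]=W_{jl}E_{il}W$. The claim follows by induction on the distance.

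In particular, $\tilde{\mathcal A}$ contains $1^0+Y^-$ for some $Y$, where $1^0=N-2N_p$. Put $\mathcal A'=e^{Y^-/2}\tilde{\mathcal A}\,e^{-Y^-/2}$. This conjugation maps $1^0+Y^-$ to $1^0$, so $\mathcal A'$ contains the components of definite degree of all its elements. It also leaves the component of highest degree of any operator unchanged. Hence $\mathcal A'$ contains:
\begin{itemize}
\item $M^0$ for every $M\in\mathfrak l$, including all $E_{jj}^0$;
\item every operator of the form $Y'^-$ in $\tilde{\mathcal A}$;
\item $W^+$, the highest component of $\tilde K$.
\end{itemize}
Decomposing $W^+$ with respect to the commuting operators $E_{ll}^0$ gives $\Omega E_{jj}^+$. So $E_{jj}^+\in\mathcal A'$ for all $j$.

Next let $i,j$ be nearest neighbors. If $W_{ij}\ne0$, then $E_{ij}^0\in\mathcal A'$ by the claim. If $W_{ij}=0$, Eq.~(\ref{brackets}) and the antisymmetry of $WF$ give
\begin{equation}
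[X_i,X_j]=-2(WF)_{ij}\,(E_{ij}+E_{ji})^- .
\end{equation}
The coefficient has modulus $|\Omega t_\perp|$ on a transverse bond, and $|\Omega(t_s-t_p)|/2$ on an $x$ bond when $\alpha=0$. It is nonzero by (ii) and (iii). We again obtain $E_{ij}^0=[(E_{ij}+E_{ji})^-,E_{jj}^+]\in\mathcal A'$.

The lattice is connected, so these operators and the $E_{jj}^0$ generate all $M^0$. Commutators of the $M^0$ with $E_{jj}^\pm$ give the rest of $\mathfrak{sp}$. Finally, conjugation by $e^{Y^-/2}$ maps $\mathfrak{sp}$ onto itself, so $\mathfrak{sp}\subset\tilde{\mathcal A}$. $\square$

\textbf{Pairing of the unpaired atoms.} We use the following standard decomposition (see Sec.~17.2 of Ref.~\cite{FH}). For even $N$, the $N$-atom space is the direct sum of subspaces $\mathcal M_r$, with $r=0,2,\dots,\min(N,2V-N)$. The subspace $\mathcal M_r$ is obtained by applying $(\eta_0^\dagger)^{(N-r)/2}$ to the $r$-atom states annihilated by $\eta_0$. The $\mathcal M_r$ are irreducible and pairwise inequivalent under $\mathfrak{sp}$, and only $\mathcal M_0$ is one dimensional. They are mutually orthogonal, because $\mathcal M_r$ has $\eta$-spin $(V-r)/2$. Physically, $r$ is the number of unpaired atoms.

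\textit{Lemma 2.} Under (i)--(iii) and for $\delta=0$, we have $\Psi_N\in\mathcal A\phi$ for every nonzero $N$-atom vector $\phi$.

\textit{Proof.} The space $\mathcal V=R^{-1}\mathcal A\phi$ is nonzero and invariant under $\tilde{\mathcal A}$. By Lemma 1 it is a sum of some of the $\mathcal M_r$. Since $R\mathcal M_0$ is spanned by $\Psi_N$, it suffices to show that $\mathcal M_r\subset\mathcal V$ with $r\ge2$ implies $\mathcal M_{r-2}\subset\mathcal V$.

Because $\tilde T\in\mathfrak{sp}$ and $u\ne0$, the algebra $\tilde{\mathcal A}$ contains $\tilde P=\sum_j\tilde p_j^\dagger\tilde s_j\ell_j$. By (i) there are sites $i\ne j$ with $g_{ij}\neq0$. Take the component of $\tilde P$ that raises $E_{ii}^0$ and $E_{jj}^0$ by one each and leaves all other $E_{ll}^0$ unchanged. It lies in $\tilde{\mathcal A}$, and by Eq.~(\ref{tilde}) it equals
\begin{equation}
\Xi=\frac{g_{ij}}2\Big[(s_i^\dagger s_j+p_j^\dagger p_i)\ell_j-(s_j^\dagger s_i+p_i^\dagger p_j)\ell_i\Big].
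\end{equation}
This operator acts only on the sites $i,j$, and
\begin{equation}
\Xi\,p_i^\dagger p_j^\dagger|0\rangle=-g_{ij}\,(s_i^\dagger p_i^\dagger+s_j^\dagger p_j^\dagger)|0\rangle .
\label{bind}
\end{equation}
Let $\chi$ be a state with $r-2$ lone $p$ atoms on fixed sites other than $i,j$, and let $b=(N-r)/2$. The vector $v=(\eta_0^\dagger)^bp_i^\dagger p_j^\dagger\chi$ lies in $\mathcal M_r$, and it is nonzero since $b\le V-r$. In $v$ the $b$ pairs avoid the sites $i,j$. By Eq.~(\ref{bind}), $\Xi v$ is $-g_{ij}$ times a sum, with positive coefficients, of terms that occur in $(\eta_0^\dagger)^{b+1}\chi$. The latter vector lies in $\mathcal M_{r-2}$. Hence $\Xi v\in\mathcal V$ has a nonzero component in $\mathcal M_{r-2}$, and $\mathcal M_{r-2}\subset\mathcal V$. $\square$

\textbf{Proof of Theorem 2.} For part (a), we follow the usual strategy of connecting every state to the dark state \cite{Kraus,Pokart}. Define the operator $\mathcal F_t$ on the $N$-atom space by $\langle\Psi_N|\rho(t)|\Psi_N\rangle=\mathrm{Tr}[\mathcal F_t\rho(0)]$. It satisfies $0\le\mathcal F_t\le1$. Since $\langle\Psi_N|K=0$, the expansion in quantum jumps gives
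\begin{multline}
\langle\phi|\mathcal F_t|\phi\rangle=\sum_{a\ge0}\gamma^a\sum_{j_1\dots j_a}\int d\tau_1\cdots d\tau_a\\
\times\big|\langle\Psi_N|\ell_{j_a}e^{-\ii K\tau_a}\cdots\ell_{j_1}e^{-\ii K\tau_1}|\phi\rangle\big|^2,
\end{multline}
where the integral runs over $\tau_1,\dots,\tau_a\ge0$ with sum at most $t$.

Fix $t>0$ and suppose that this vanishes for some $\phi\neq0$. Each amplitude is an entire function of the $\tau$'s that vanishes on an open set, so all its Taylor coefficients vanish. Together with $\langle\Psi_N|K=0$, this makes $\Psi_N$ orthogonal to $\mathcal A\phi$, contradicting Lemma 2. The space is finite dimensional, so $\mathcal F_t\ge c$ for some $c>0$.

Stationarity of $\Psi_N$ and $\mathcal F_t\le1$ imply $\mathcal F_t\Psi_N=\Psi_N$. Therefore
\begin{equation}
1-\mathcal F_t\le(1-c)\big(1-|\Psi_N\rangle\langle\Psi_N|\big).
\end{equation}
The infidelity thus never increases, and it contracts by the factor $1-c$ in each interval of length $t$. This proves (a).

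For part (b), let $|\phi\rangle\langle\phi|$ be stationary. Projecting Eq.~(\ref{master}) on both sides onto the complement of $\phi$ gives $\ell_j\phi\propto\phi$. Then $\ell_j\phi=0$, because $\ell_j^2=0$, and Eq.~(\ref{master}) gives $K\phi\propto\phi$. By Lemma 1, $R^{-1}\phi$ spans a one-dimensional representation of $\mathfrak{sp}$, so $\phi\propto\Psi_N$. But $K\Psi_N=\delta N_p\Psi_N$. For $g\ne0$ and $0<N<2V$, the state $\Psi_N$ has nonzero components with both $N_p=N/2$ and $N_p=N/2-1$. Hence $\delta=0$.

\textbf{Proof of Theorem 3.} Put $m=N/2$ and $\Phi_m=(\eta^\dagger)^m|0\rangle$. The commutator $[p_j,\eta^\dagger]=-s_j^\dagger$ gives
\begin{equation}
p_js_j\Phi_m=m\,(1-n_{js})\,\Phi_{m-1}.
\end{equation}
Since lone $p$ atoms are absent, $e_j=1-n_{js}$ acts on these states as the projector onto an empty site. It follows that
\begin{equation}
e^{\ii\bm Q\cdot(\bm i-\bm j)}\langle D_i^\dagger D_j\rangle_N=\zeta\,\langle e_ie_j\rangle_{N-2},
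\label{DD}
\end{equation}
with $\zeta=m^2\|\Phi_{m-1}\|^2/\|\Phi_m\|^2$. This proves the statement about the sign.

To find the limit, we compare $\Psi_N$ with the normalized Gaussian state $|z\rangle\propto e^{z\eta^\dagger}|0\rangle$. Its pair matrix at momentum $\bm q$ is $zG$ with $G=\left(\begin{smallmatrix}g&1\\-1&0\end{smallmatrix}\right)$, and its one-body density matrix is $1-(1+z^2GG^\dagger)^{-1}$. Inverting the $2\times2$ matrix gives
\begin{equation}
1-n_s(\bm q)=\frac{n_p(\bm q)}{z^2}=\frac{1+z^2}{(1+z^2)^2+z^2g^2}.
\end{equation}
The right side extends continuously to the poles of $g$, so its momentum average converges to $n_0$, locally uniformly in $z$. Since $\det G=1$, the filling increases strictly from 0 to 2 with $z$, both at finite $V$ and in the limit. Thus Eq.~(\ref{n0}) has a unique solution $z$. The value $z_V$ that gives the mean atom number $N$ converges to it.

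A unitary change of orbitals brings the pair operator to the canonical form $\eta^\dagger=\sum_{a=1}^Vx_af_a^\dagger f_{\bar a}^\dagger$ \cite{Yang62}. The number of pairs in $|z_V\rangle$ is therefore a sum of $V$ independent Bernoulli variables, with mean $m$ and variance at most $V/4$. When such a sum has an integer mean, that mean is a most probable value \cite{Darroch}. By Chebyshev's inequality, the at most $3\sqrt V$ integers within $\sqrt V$ of $m$ carry probability at least $3/4$. The weight of $\Psi_N$ in $|z_V\rangle$ is thus at least $1/(4\sqrt V)$.

Now let $O_{\bm k}=\sum_je^{-\ii\bm k\cdot\bm j}e_j$, and let $\bar O_{\bm k}$ be its mean in $|z_V\rangle$. This mean vanishes for $\bm k\ne0$, and $\bar O_{0}/V\to n_0$. All two-point matrices have norm at most one, so Wick's theorem gives $\sum_j|\langle e_ie_j\rangle-\langle e_i\rangle\langle e_j\rangle|\le2$ in $|z_V\rangle$. The variance of $O_{\bm k}$ is then at most $2V$. Since $|O_{\bm k}-\bar O_{\bm k}|^2$ is positive and conserves the atom number,
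\begin{equation}
\big\langle|O_{\bm k}-\bar O_{\bm k}|^2\big\rangle_N\le8V^{3/2}.
\label{conc}
\end{equation}
The same argument applies with $N-2$ atoms.

The density of empty sites therefore converges to $n_0$ in mean square, and that of doubly occupied sites converges to $n-1+n_0=z^2n_0$. Summing Eq.~(\ref{DD}) over $i=j$ gives $\zeta\to z^2$. Its Fourier transform reads
\begin{equation}
\langle\Delta_{\bm Q+\bm k}^\dagger\Delta_{\bm Q+\bm k}\rangle_N=\zeta\,V^{-2}\langle|O_{\bm k}|^2\rangle_{N-2},
\end{equation}
and Eq.~(\ref{odlro}) follows from Eq.~(\ref{conc}).

\textbf{Proof of Theorem 4.} Reflection of the ring reverses the sign of $\alpha$, so we may take $\alpha=-\Omega$. Then $g(q)=-\lambda\cot(q/2)$. For $L\equiv2\pmod4$ the allowed momenta obey $e^{\ii qL}=-1$, and hence $\sum_{r=1}^{L-1}e^{-\ii qr}=-\ii\cot(q/2)$. This gives $g_{ij}=\ii\lambda$ for all $1\le i<j\le L$, or
\begin{equation}
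\eta^\dagger=\sum_js_j^\dagger p_j^\dagger+\ii\lambda\sum_{i<j}s_i^\dagger s_j^\dagger .
\end{equation}
An antisymmetric matrix of even order whose upper entries are all one has Pfaffian one. Therefore $\Psi_N$ is proportional to the $N$-atom component of the ordered product
\begin{equation}
\prod_{j=1}^L\big(1+\beta s_j^\dagger+s_j^\dagger p_j^\dagger\big)|0\rangle,\qquad\beta^2=\ii\lambda .
\end{equation}
In the site-ordered basis, the amplitude of a configuration depends only on the numbers $N_0$ and $N_1$ of empty and singly occupied sites.

The operator in $S_{ij}$ moves an $s$ atom from $j$ to $i$, and the string cancels the fermionic sign. If site $j$ is doubly occupied, the result contains a lone $p$ atom and is orthogonal to $\Psi_N$. The only contribution comes from configurations with $i$ empty and $j$ singly occupied, and the move preserves their amplitude. Up to the phase from the shifted frame, $S_{ij}$ is the probability of this event:
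\begin{equation}
|S_{ij}|=\frac{\langle N_0N_1\rangle}{L(L-1)} .
\end{equation}
For $g=-\lambda\cot(q/2)$, the integral in Eq.~(\ref{n0}) gives $n_0=1/(1+|\lambda|z+z^2)$. By Eq.~(\ref{conc}), $N_0/L\to n_0$ and $N_1/L\to1-n_0-z^2n_0=|\lambda|zn_0$ in mean square. This proves Eq.~(\ref{string}).

\textbf{Winding number.} Constant phase rotations of $s$ and $p$ turn the pair matrix of $|z\rangle$ into $\mathcal G=z\left(\begin{smallmatrix}\ii g&1\\-1&0\end{smallmatrix}\right)$, which is real and antisymmetric in position space. Write $(s,p)^T=(\gamma_A+\ii\gamma_B)/2$ with Majorana operators $\gamma_{A}$ and $\gamma_{B}$. The state is annihilated by $\gamma_A+\ii\,\mathcal U\gamma_B$, where $\mathcal U=(1-\mathcal G)^{-1}(1+\mathcal G)$.

The matrix $\mathcal U(q)$ is unitary and remains smooth at the poles of $g$. It is the off-diagonal block of a flat-band BDI Hamiltonian with ground state $|z\rangle$. The invariant $\nu$ is the winding number of
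\begin{equation}
\det\mathcal U(q)=\frac{1+z^2+\ii zg(q)}{1+z^2-\ii zg(q)} .
\end{equation}
This function passes through $-1$ exactly at the poles of $g$, in a direction set by the sign of the residue. There is no pole for $|\alpha|<|\Omega|$ and one simple pole for $|\alpha|=|\Omega|$. For $|\alpha|>|\Omega|$ there are two simple poles, both with residue $(t_s+t_p)/\alpha$. This gives Eq.~(\ref{nu}).

\end{document}
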